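\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Lt}{\mathsf{let}}
\newcommand{\fst}{\mathsf{first}}
\newcommand{\lst}{\mathsf{last}}
\newcommand{\flt}{\mathsf{flat}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\slot}{\mathsf{slot}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}

\title{Quantifier Alternation in the Monadic Theory of Real Time}
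\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the monadic second-order theory of the real order, with quantification over arbitrary sets. It is undecidable (Shelah 1975), but its sentences with one block of set quantifiers are decidable (Burgess and Gurevich 1985). We locate the boundary between these results.

We first prove that sentences in which blocks are nested at most two deep are decidable. Hence inclusion and equivalence are decidable for automata on words indexed by the reals. We then show that three blocks are decidable under the continuum hypothesis (CH), and that four blocks are undecidable in ZFC. Under CH, the $\Sigma_n$ fragment is therefore decidable exactly for $n\le 3$. One step of the algorithms resembles the slot method that Andr\'e, Jacobs, Karra and Sankur introduced for timed networks.
\end{abstract}

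\section{Introduction}

Monadic second-order logic (MSO) over a linear order subsumes most qualitative formalisms for specifying behaviour over time. It is decidable over the natural numbers~\cite{Buchi} and over the rationals~\cite{Rabin}. Over the reals it is undecidable, as proved by Shelah under CH~\cite{Shelah} and by Gurevich and Shelah in ZFC~\cite{GS}.

Two lines of research recover decidability. The first restricts the sets: Rabin~\cite{Rabin} treated quantification over $F_\sigma$ sets, and Manthe~\cite{Manthe} over Borel sets. The second keeps the standard semantics and restricts the formula. Burgess and Gurevich~\cite{BG} decided the sentences with a single block of set quantifiers, and with them linear temporal logic over $\R$. To our knowledge, it has remained open since then whether two blocks are decidable, and at which level undecidability begins.

The question also arises for the automata on linear orderings of Bruy\`ere and Carton~\cite{BC}. Their emptiness problem over $\R$ needs one block, and has an efficient algorithm~\cite{BFV}. Inclusion needs two blocks. It is decidable over countable orders~\cite{BBCR}, but that proof goes through the decidability of full MSO and does not extend to $\R$.

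Our approach has a parallel in parameterized verification. Andr\'e, Jacobs, Karra and Sankur~\cite{AJKS} analyse networks with unboundedly many timed processes by cutting time into \emph{slots}. They prove that what a process can do at \emph{some} instant of a slot, it can do at \emph{every} instant of it. Witnesses can thus be chosen independently and moved to wherever they are needed, and the behaviours of all processes in a slot form a least fixed point over finite data.

An existential set quantifier raises a similar problem. Its candidate witnesses are an unbounded family of independent labellings of one time line, and to negate it we must know exactly which behaviours this family has. We define slots in which witnesses can again be moved freely, and compute the behaviours by a fixed point in each slot. We borrow the term ``slot'' from~\cite{AJKS}. The surrounding framework of finite types and uniform intervals is that of L\"auchli and Leonard~\cite{LL} and Shelah~\cite{Shelah}. Uniformly labelled Cantor sets are central in~\cite{Shelah,Manthe} as well.

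The difficulty is that our slots are not supplied by integer time points. With one block, it suffices to know which labels are dense in an interval. With two, we must also know which labelled Cantor sets the interval contains, and which combinations of these are possible at all.

\para{Detailed Example}
Let $\mathit{Can}(X)$ say that $X$ contains a Cantor set. This takes one existential set quantifier. Consider four sets: the rationals, the irrationals, a union of Cantor sets with one in each rational interval, and a Bernstein set. All four are dense and co-dense, so they have the same first-order properties. Yet they give all four possible truth values to the pair $\mathit{Can}(X)$, $\mathit{Can}(\R\setminus X)$. In particular, the sentence
\[
\forall X\,\big(\mathit{Can}(X)\vee\mathit{Can}(\R\setminus X)\big)
\]
is false, although it holds when $X$ ranges over Borel sets. So the procedures of~\cite{Rabin,Manthe} do not apply even to two blocks. An algorithm has to account for non-Borel counterexamples.

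\para{Contributions}
\begin{itemize}
\item \textbf{Two blocks (Section~\ref{sec:two}).} Truth is decidable when blocks of set quantifiers are nested at most two deep, with first-order quantifiers allowed anywhere. This gives inclusion of automata over $\R$.
\item \textbf{Three blocks (Section~\ref{sec:three}).} Under CH, truth of $\Sigma_3$ sentences is decidable.
\item \textbf{Four blocks (Section~\ref{sec:four}).} Truth of $\Sigma_4$ sentences is undecidable. The proof uses a variant of the coding of~\cite{Shelah,GS}.
\end{itemize}
Only the results marked (CH) go beyond ZFC. Proofs not given in the main text are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

A \emph{line} is a linear order isomorphic to $\R$. Unless we say \emph{compact}, an \emph{interval} is nonempty and open, and possibly unbounded. A colouring of a line with finitely many colours is \emph{uniform} if every colour that it uses is dense. Any such colouring is uniform on a subinterval that minimizes the number of colours.

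\begin{definition}
A \emph{division} of a line is a partition $\Delta$ into compact intervals, called \emph{cells}. A cell is a \emph{point cell} if it is a singleton, and \emph{long} otherwise.
\end{definition}

Only countably many cells are long. The order on cells is dense, complete and separable, and has no endpoints, so $\Delta$ is itself a line. If $V$ is an interval of $\Delta$, then $\bigcup V$ is an interval of the original line, and a division of $V$ \emph{flattens} to a division of $\bigcup V$. Conversely, replacing countably many points of a line by compact intervals gives a line.

A \emph{word} over a finite alphabet $\Gamma$ is a map from a line to $\Gamma$, taken up to isomorphism. If $u,v,u_i$ are words and $a\in\Gamma$, then $uav$, $u_0au_1a\cdots$ and $\cdots au_1au_0$ are words. For an interval $V$ of a division of $w$, we write $w|V$ for the restriction of $w$ to $\bigcup V$.

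The following lemma packages the condensation argument of~\cite{LL,BG}.

\begin{lemma}[Interval induction]\label{lem:ind}
Call some intervals of a line \emph{good}, and assume the following.
\begin{enumerate}
\item[(a)] If $(s,t)$ and $(t,u)$ are good, so is $(s,u)$.
\item[(b)] If all intervals with compact closure inside $J$ are good, so is $J$.
\item[(c)] If $\Delta$ is a division of an interval and its long cells have good interiors, then $\Delta$ has an interval $U$ such that $\bigcup V$ is good for every interval $V\subseteq U$.
\end{enumerate}
Then every interval is good.
\end{lemma}

A \emph{Cantor set} is a nonempty compact set of reals without isolated or interior points. We write $\cont=|\R|$. Besides the theorems of Ramsey and Baire, we use three standard facts (see~\cite{Kechris} for background).
\begin{itemize}
\item A dense subset of a line splits into any finite number of dense sets.
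\item An uncountable analytic set in a Polish space contains a copy of the Cantor set.
\item For each finite $N\neq\emptyset$ there is a \emph{Bernstein map} $\R\to N$, which takes every value on every Cantor set.
\end{itemize}

\subsection{The Decision Problem}

Formulas have atoms $x<y$, $x=y$ and $x\in X$. Set variables range over all subsets of $\R$. A $\Sigma_n$ formula consists of $n$ alternating blocks of set quantifiers, the first existential, followed by a first-order formula. The class $\Pi_n$ is dual.

\medskip
\noindent\fbox{\parbox{.96\linewidth}{\textbf{$\Sigma_n$ truth problem:}\\
\textsc{Input}: a $\Sigma_n$ sentence $\varphi$\\
\textsc{Problem}: decide whether $(\R,<)\models\varphi$.}}
\medskip

We also use a more liberal measure. First-order formulas have \emph{depth} $0$. A formula has depth at most $d+1$ if it is built, by connectives and first-order quantifiers, from atoms and formulas $\exists\bar X\,\psi$ with $\psi$ of depth at most $d$.

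\section{Deciding Two Blocks}\label{sec:two}

\subsection{Definitions}\label{ss:defs}

\para{Patterns}
Let $g$ colour a line with a finite set $\G$ of colours. Some colours are designated as \emph{letters}. Let $\Delta$ be a division of an interval. The \emph{kind} of a point cell $\{t\}$ is the colour $g(t)$. The kind of a long cell $[s,t]$ is the \emph{pair} $(g(s),g(t))$. For a kind $e$, let $\fst(e)$ and $\lst(e)$ be the colours of its two ends. Both equal $e$ if $e$ is a colour.

If the kinds form a uniform colouring of $\Delta$, their set $F$ is the \emph{pattern} of $\Delta$. A pattern is \emph{proper} if it contains a pair. We write $\Lt(F)$ for the set of elements of $F$ that are letters. If $N\subseteq\Lt(F)$ and all but countably many cells have their kind in $N$, then $\Delta$ has the \emph{marked pattern} $(N,F)$. A pattern, marked or not, \emph{occurs in} $J$ if some division of a subinterval of $J$ has it. If $g$ is uniform and uses all of $\G$, then $\G$ is the only improper pattern that occurs.

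\begin{example}
Colour the rationals $a$ and the irrationals $b$. Take a Cantor set of irrationals, and let the closures of its bounded gaps be the long cells. This shows that $\{b,(b,b)\}$ occurs. The pattern $\{a,(a,a)\}$ does not occur, since every division has uncountably many point cells.
\end{example}

\para{Slots}
A \emph{slot} is a uniform colouring such that only countably many points have a non-letter colour, and every pattern that occurs in some interval occurs in every interval. Its \emph{spectrum} is the set of these patterns. Restricting a slot to an interval gives a slot with the same spectrum. Any colouring with countably many non-letter points is a slot on some interval: minimize the number of colours and patterns that occur.

The next lemma says that, in a slot, a pattern found somewhere can be fitted exactly between any two prescribed instants.

\begin{lemma}\label{lem:spread}
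If a proper pattern, marked or not, occurs in every interval, then every interval has a division with this pattern.
\end{lemma}

Some patterns force others. Let $N\subseteq\Lt(F)$. We say that $F'$ is \emph{$N$-derived} from $F$ if
\begin{itemize}
\item $F'$ is proper and $N\subseteq F'$,
\item every colour in $F'$ belongs to $F$, and
\item every pair in $F'$ belongs to $\fst(F)\times\lst(F)$.
\end{itemize}

\begin{lemma}\label{lem:thin}
If $(N,F)$ occurs in $J$ and $F'$ is $N$-derived from $F$, then $(N,F')$ occurs in $J$.
\end{lemma}

This turns out to be the only constraint. A family $\F$ of subsets of $\G\cup\G^2$ is \emph{admissible over $\G$} if it contains $\G$, its other members are proper, every member contains a letter, and with each $F$ it contains all patterns $\Lt(F)$-derived from $F$.

\begin{lemma}\label{lem:spectra}
The spectra of slots with colour set $\G$ are exactly the admissible families over $\G$.
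\end{lemma}

\para{Summaries}
Let $\tau$ map the words over $\Gamma$ to a finite set $T$. In a division of a word, the \emph{$\tau$-type} of a point cell is its letter. The $\tau$-type of a long cell with end letters $a,b$ and interior $u$ is $(a,\tau(u),b)$. Types colour the division, and the elements of $\Gamma$ are the letters of this colouring.

\begin{definition}
The map $\tau$ is a \emph{summary} if it comes with computable operations such that:
\begin{enumerate}
\item[(S1)] $\tau(uav)=\tau(u)\cdot a\cdot\tau(v)$;
\item[(S2)] if $\tau(u_i)=x$ for all $i$, then $\tau(u_0au_1a\cdots)=(xa)^\omega$ and $\tau(\cdots au_1au_0)=(ax)^{-\omega}$;
\item[(S3)] if the types in some division of $w$ form a slot with spectrum $\F$, then $\tau(w)=\slot(\F)$.
\end{enumerate}
It is \emph{coarse} if it satisfies the following stronger form of (S3): if the types in some division of $w$ form a uniform colouring with colour set $D$, then $\tau(w)=\sh(D)$.
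\end{definition}

The operations extend to types $c=(a,z,b)$. We put $x\cdot c\cdot y=(x\cdot a\cdot z)\cdot b\cdot y$ and $(xc)^\omega=((x\cdot a\cdot z)b)^\omega$, and define $(cx)^{-\omega}$ symmetrically. Likewise, (S1) computes the type $c\cdot x\cdot c'$ of a long cell made of a cell of type $c$, a word of value $x$ and a cell of type $c'$.

The following consequence of (S1) and (S2) will provide condition (b) of Lemma~\ref{lem:ind}.
\begin{quote}
(R) Let $J$ be an interval of a division of $w$. Then $\tau(w|J)$ is obtained, by products and $\pm\omega$-powers, from types of cells in $J$ and values $\tau(w|J')$ where $J'$ has compact closure inside $J$.
\end{quote}
Indeed, Ramsey's theorem gives a cofinal sequence of cells of one type with equal values between consecutive cells, and likewise a coinitial one.

Finally, let $\tau^+(w)$ consist of $\tau(w)$ and the set of all \emph{splits} $(\tau(u),a,\tau(v))$ with $w=uav$.

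\begin{lemma}\label{lem:closure}
If $\tau$ and $\tau'$ are summaries, then so are $(\tau,\tau')$ and $\tau^+$, effectively. The same holds for coarse summaries.
\end{lemma}

\subsection{Slot-based Algorithm}\label{ss:algo}

The algorithm has two parts. A fixed point inside each slot handles the inner block of quantifiers, and a second fixed point handles the outer block.

\para{The inner block}
Let $h\colon\Gamma'\to\Gamma$ be onto, and let $\tau$ be a coarse summary over $\Gamma'$. A \emph{refinement} of a word $w$ over $\Gamma$ is a word $w'$ with $h\circ w'=w$. The behaviours of all witnesses are collected in
\[
P(w)=\{\tau(w')\mid w'\text{ is a refinement of }w\}.
\]
For a cell $c$, let $P(c)$ be the set of $\tau$-types of its refinements. If $c$ has $P$-type $d$, then $P(c)=\den d$, where
\[
\den a=h^{-1}(a),\qquad \den{(a,p,b)}=h^{-1}(a)\times p\times h^{-1}(b).
\]

More generally, let each colour $G$ of a finite set $\G$ carry a set $\den G$ of $\tau$-types. For $p\subseteq T$ put
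\[
\den G_p=\den G,\qquad \den{(G,G')}_p=\{c\cdot x\cdot c'\mid c\in\den G,\ x\in p,\ c'\in\den{G'}\}.
\]
For a family $\F$ of patterns over $\G$, let $\Sat(\F)$ be the least $p\subseteq T$ closed under two rules.
\begin{itemize}
\item \textbf{Rule 1.} For $x,y\in p$, $G\in\G$ and $c\in\den G$, add $x\cdot c\cdot y$, $(xc)^\omega$ and $(cx)^{-\omega}$.
\item \textbf{Rule 2.} For $F\in\F$ and nonempty sets $D_e\subseteq\den e_p$ ($e\in F$), add $\sh(\bigcup_eD_e)$.
\end{itemize}

\para{The outer block}
The values that a summary takes are computed as follows.

\medskip
\noindent\fbox{\parbox{.96\linewidth}{\textbf{Algorithm 1.} Input: the operations of a summary over $\Gamma$.

Start with $R=\emptyset$, and repeat until $R$ is stable:
\begin{enumerate}
\item for $x,y\in R$ and $a\in\Gamma$, add $x\cdot a\cdot y$, $(xa)^\omega$ and $(ax)^{-\omega}$;
\item for $\G\subseteq\Gamma\cup(\Gamma\times R\times\Gamma)$ and $\F$ admissible over $\G$, add $\slot(\F)$.
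\end{enumerate}
Return $R$.}}

\subsubsection{Properties of the Algorithm}

\begin{theorem}\label{thm:two}
Truth in $(\R,<)$ is decidable for sentences of depth at most $2$. In particular, the $\Sigma_2$ truth problem is decidable.
\end{theorem}

The main step is the following lemma. It shows that the available behaviours are the same in every part of a slot, and that the two rules find exactly these.

\begin{lemma}[Slot lemma]\label{lem:slot}
Let $\Lambda$ be a division of $w$, let $g$ be a uniform colouring of $\Lambda$ with colour set $\G$, and let $J$ be an interval of $\Lambda$.
\begin{enumerate}
\item If $\den{g(c)}\subseteq P(c)$ for all cells $c$, and every member of $\F$ occurs in every interval, then $\Sat(\F)\subseteq P(w|J)$.
\item If $P(c)\subseteq\den{g(c)}$ for all cells $c$, and every pattern that occurs is in $\F$, then $P(w|J)\subseteq\Sat(\F)$.
\end{enumerate}
\end{lemma}

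Thus $P$ satisfies (S3) with $\slot=\Sat$. Its other operations are
\begin{equation}\label{eq:ops}
\begin{aligned}
p\cdot a\cdot q&=\{x\cdot a'\cdot y\mid x\in p,\ y\in q,\ h(a')=a\},\\
(pa)^\omega&=\{x\cdot a'\cdot(ya')^\omega\mid x,y\in\bar p,\ h(a')=a\},
\end{aligned}
\end{equation}
and symmetrically for $-\omega$. Here $\bar p$ is the least superset of $p$ with $\bar p\cdot a\cdot\bar p\subseteq\bar p$. These operations are monotone for inclusion.

\begin{lemma}\label{lem:P}
$P$ is a summary. Moreover, $P(u_0au_1a\cdots)\subseteq(pa)^\omega$ holds as soon as $P(u_i)\subseteq p$ for all $i$, and symmetrically for $-\omega$.
\end{lemma}

\begin{lemma}\label{lem:range}
Algorithm 1 returns the set of values that the summary takes on words.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
View an assignment to set variables $\bar X$ as a word over $\{0,1\}^{\bar X}$. The \emph{record} of a word and a tuple of points consists of the order type of the tuple, the letters at its points, and the $\tau$-values of the intervals into which they cut the word. Say that $\tau$ \emph{decides} a formula if its truth value is computable from the record.

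The constant summary is coarse and decides atoms. Pairs of summaries handle connectives. If $\tau$ decides $\psi$, then $\tau^+$ decides $\exists x\,\psi$, because the splits list all ways to add a point to a record. By Lemma~\ref{lem:closure}, every first-order formula is decided by a coarse summary.

If a coarse $\tau$ decides $\psi$, then $P$ decides $\exists\bar Y\psi$, because the points and intervals of a record are refined independently. By Lemmas~\ref{lem:P} and~\ref{lem:closure}, every formula of depth at most $1$ is decided by a summary, which we can construct.

In a sentence of depth $2$, an outermost block $\exists\bar X\psi$ has only point variables free. Lemma~\ref{lem:range} lets us list the records that exist for each order type of these points. So we can replace $\exists\bar X\psi$ by an equivalent quantifier-free formula. What remains is a first-order sentence about a dense order without endpoints, and its truth is decidable.
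\end{proof}

\para{Automata over the reals}
On a word indexed by $\R$, a run of an automaton of~\cite{BC} assigns states to the two cuts next to each real and to the two ends. Its successor and limit conditions are first-order. Acceptance is therefore $\Sigma_1$, and inclusion is $\Pi_2$.

\begin{corollary}
Universality, inclusion and equivalence over words indexed by $\R$ are decidable for automata on linear orderings.
\end{corollary}

\para{Limitations}
The construction cannot be iterated, because $P$ need not be coarse. The example in the introduction shows this, and Section~\ref{sec:four} shows that no iteration can go beyond three blocks.

\section{Three Blocks under the Continuum Hypothesis}\label{sec:three}

\begin{theorem}[CH]\label{thm:three}
The $\Sigma_3$ truth problem is decidable.
\end{theorem}

Consider $\exists\bar X\,\forall\bar Y\,\exists\bar Z\,\varphi$. Let $\tau$ be a coarse summary that decides $\varphi$, with accepting values $T_\varphi\subseteq T$. Let $P$ be obtained from $\tau$ by projecting away $\bar Z$. In this section $\Gamma=\{0,1\}^{\bar X}$, and a refinement of a word over $\Gamma$ adds values for $\bar Y$. Put
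\[
Q(w)=\{p\subseteq T\mid P(w')\subseteq p\text{ for some refinement }w'\text{ of }w\}.
\]
The sentence is true iff there is $w$ such that every member of $Q(w)$ meets $T_\varphi$. So only the minimal values of $Q$ matter. We will bound $Q$ from below on every slot, and construct colourings that achieve the bound.

\para{Operations}
Read~\eqref{eq:ops} with the operations of $P$ in place of those of $\tau$, and close the result upwards. This defines monotone operations for which $Q$ satisfies (S1) and (S2); see Appendix~\ref{app:three}. Colours are now letters of $\Gamma$ and triples $(a,A,b)$ with $A\subseteq2^T$ upward closed. The sets $\den G$ and $\den e_A$ of $P$-types are defined as before, one level higher.

\para{Marked slots}
A \emph{marked slot} is a slot in which every proper marked pattern that occurs somewhere occurs in every interval. Its \emph{marked spectrum} consists of these marked patterns and $(\Lt(\G),\G)$. As before, any colouring with countably many non-letter points is a marked slot on some interval.

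A family $\E$ of marked patterns is \emph{admissible over $\G$} if:
\begin{itemize}
\item it contains $(\Lt(\G),\G)$, and its other members are proper;
\item $\emptyset\ne N\subseteq\Lt(F)$ for all $(N,F)\in\E$;
\item with $(N,F)$ it contains $(N,F')$ for every $F'$ that is $N$-derived from $F$.
\end{itemize}
Marked spectra are admissible by Lemma~\ref{lem:thin}.

\para{Unavoidable patterns}
Let $(N,F)\in\E$, and let $D=(D_e)_{e\in F}$ be nonempty finite sets. We regard the \emph{labels} $\langle e,d\rangle$ with $e\in F$ and $d\in D_e$ as new colours, and write $\hat F$ for their set. Flattening acts on their kinds by
\[
\flt\langle e,d\rangle=e,\qquad \flt(\langle e,d\rangle,\langle e',d'\rangle)=(\fst(e),\lst(e')).
\]
Let $\HH(N,F,D)$ consist of $\hat F$ and all proper patterns $H$ over $\hat F$ for which some $N'\subseteq N$ satisfies
\[
(N',\flt(H))\in\E\qquad\text{and}\qquad \langle a,d\rangle\in H\ \text{ for all }a\in N',\ d\in D_a .
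\]
Intuitively, these are the patterns that a well-chosen $\bar X$ forces every $\bar Y$ to contain.

Let $\Sat^*(\E)$ be the least upward closed $A\subseteq2^T$ that is closed under Rule~1, for the operations of $P$, and under the following rule.
\begin{itemize}
\item \textbf{Rule 2*.} For $(N,F)\in\E$ and nonempty sets $D_e\subseteq\den e_A$ ($e\in F$), add $\Sat(\HH(N,F,D))$, where the colour $\langle e,d\rangle$ carries the set $\den d$.
\end{itemize}

Let $\Lambda$ be a division of $w$. Suppose that $g$ gives each point cell its letter, and gives each long cell $aub$ a colour $(a,A,b)$. We call $g$ a \emph{lower} colouring if always $A\subseteq Q(u)$, and an \emph{upper} colouring if always $Q(u)\subseteq A$.

\begin{lemma}[CH]\label{lem:lower}
If a lower colouring of a division of $w$ is a marked slot with marked spectrum $\E$, then $\Sat^*(\E)\subseteq Q(w)$.
\end{lemma}

For the other direction we strengthen the slot property. Patterns must be available inside every division, however its cells are labelled.

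\begin{lemma}[CH]\label{lem:saturated}
Let $\E$ be admissible over $\G$. There is a uniform colouring $g_\E$ of $\R$, with colour set $\G$ and countably many non-letter points, that has the following property.

For every division $\Delta$ of an interval that has a pattern $F$, there are $N$ with $(N,F)\in\E$ and an interval $U$ of $\Delta$ such that, for all $D$: if each cell of $U$ of kind $e$ gets a label $\langle e,d\rangle$ with $d\in D_e$, and all labels in $\hat F$ are dense in $U$, then every member of $\HH(N,F,D)$ occurs in every subinterval of $U$.
\end{lemma}

\begin{lemma}[CH]\label{lem:upper}
If an upper colouring of a division of $w$ is isomorphic to $g_\E$, then $Q(w)\subseteq\Sat^*(\E)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Run Algorithm~1 with the operations of $Q$, using admissible marked families $\E$ and $\Sat^*(\E)$ in step~2. Let $R$ be the result.

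First, every $A\in R$ satisfies $Q(w)\subseteq A$ for some $w$. We use induction on the run of the algorithm. Step~1 follows from (S1), (S2) and monotonicity. For step~2, take $g_\E$ and replace each point of colour $(a,B,b)$ by $aub$ with $Q(u)\subseteq B$. Then apply Lemma~\ref{lem:upper}.

Second, every $w$ satisfies $A\subseteq Q(w)$ for some $A\in R$. Call an interval good if the restriction of $w$ to it has this property. Conditions (a) and (b) of Lemma~\ref{lem:ind} follow from (S1), (R) and monotonicity. In (c), the division has a lower colouring with colours in $\Gamma\cup(\Gamma\times R\times\Gamma)$. It is a marked slot on some interval $U$, and Lemma~\ref{lem:lower} applies to every $V\subseteq U$.

Hence the sentence is true iff some $A\in R$ has only members that meet $T_\varphi$.
\end{proof}

\para{Bounded metric time}
Both algorithms extend to $[0,m)$ with the order and the relation $y=x+1$, for a given positive integer $m$. We use the stacking translation of Ouaknine, Rabinovich and Worrell~\cite{ORW}. Cut $[0,m)$ into the pieces $\{k\}$ and $(k,k+1)$. A set becomes $m$ subsets of $(0,1)$ and $m$ bits, and each bit is coded by the emptiness of a further set in the same block. A point becomes a point of $(0,1)$ and a case distinction on its piece. Neither the depth nor the prefix changes.

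\begin{corollary}
Over $([0,m),<,+1)$, with arbitrary sets, truth is decidable for sentences of depth at most $2$ and, under CH, for $\Sigma_3$ sentences.
\end{corollary}

\section{Undecidability of Four Blocks}\label{sec:four}

\begin{theorem}\label{thm:four}
The $\Sigma_4$ truth problem is undecidable.
\end{theorem}

Say that $W$ \emph{links} $X$ and $Y$ in an interval $J$ if there is a Cantor set $K\subseteq J\setminus W$ in which both $X\cap K$ and $Y\cap K$ are dense. This is a $\Sigma_1$ property. The idea of coding a relation by the Cantor sets that avoid $W$ is due to Shelah~\cite{Shelah}, and in ZFC to Gurevich and Shelah~\cite{GS}. We prove the version that we need in Appendix~\ref{app:four}.

\begin{lemma}\label{lem:coding}
Let $D_1,\dots,D_n$ be disjoint countable dense sets of reals, and let $E$ be a set of two-element subsets of $\{1,\dots,n\}$. There is $W\subseteq\R$ such that, for all $i\ne j$, $X\subseteq D_i$, $Y\subseteq D_j$ and intervals $J$:
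\begin{enumerate}
\item if $\{i,j\}\in E$ and $X,Y$ are dense in $J$, then $W$ links $X$ and $Y$ in $J$;
\item if $\{i,j\}\notin E$, then $W$ does not link $X$ and $Y$ in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\mathsf h=(1,0)$ and $\mathsf v=(0,1)$. A domino system is a finite set $\Theta$ of tiles with a compatibility relation for each of these two directions. By Gurevich and Koryakov~\cite{GK}, the systems that tile some torus $(\mathbb Z/m)^2$ are recursively inseparable from those that do not tile $\mathbb Z^2$.

Our sentence starts by choosing sets $D^0,D^1,W_0,W_{\mathsf h},W_{\mathsf v}$ and pairwise disjoint sets $T_\theta$ for $\theta\in\Theta$. For $\delta\in\{0,\mathsf h,\mathsf v\}$, write $X\to_\delta Y$ \emph{on $J$} if $W_\delta$ does not link $X\cap D^0$ and $Y\cap D^1$ in $J$. Call $X$ a \emph{site on $J$} if $X\cap D^0$ and $X\cap D^1$ are dense in $J$, $X\to_0X$ on $J$, and $X\subseteq T_\theta$ for some $\theta$, its \emph{tile}. Both notions are $\Pi_1$ and pass to subintervals. The sentence asserts:
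\begin{enumerate}
\item[(A1)] There is a site on some interval.
\item[(A2)] If $X$ is a site on $J$, then on some subinterval there are sites $Y,Z$ with $X\to_{\mathsf h}Y$ and $X\to_{\mathsf v}Z$.
\item[(A3)] If $X,Y,Z$ are sites on $J$ with $X\to_{\mathsf h}Y$ and $X\to_{\mathsf v}Z$, then on some subinterval there is a site $U$ with $Y\to_{\mathsf v}U$ and $Z\to_{\mathsf h}U$.
\item[(A4)] If $X,Y$ are sites on $J$ with $X\to_\delta Y$ and $\delta\neq0$, then their tiles are compatible in direction $\delta$.
\end{enumerate}
We quantify intervals as sets. Each assertion then has at worst the form $\forall(\Pi_1\to\exists\,\Pi_1)$, which is $\Pi_3$. So the sentence is $\Sigma_4$.

Suppose that it is true. By (A1)--(A3), shrinking the interval finitely often, we obtain arbitrarily large square grids of sites. By (A4) their tiles match. By compactness, the system tiles $\mathbb Z^2$.

Conversely, fix a tiling of a torus. Take disjoint countable dense sets $D_{p,b}$ for all positions $p$ and $b\in\{0,1\}$. Put $D^b=\bigcup_pD_{p,b}$ and $D_p=D_{p,0}\cup D_{p,1}$. Let $T_\theta$ be the union of the $D_p$ such that $p$ has tile $\theta$. Obtain $W_\delta$ from Lemma~\ref{lem:coding}, with the edges $\{(p,0),(q,1)\}$ for $q\neq p+\delta$. Then each $D_p$ is a site on every interval.

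Given finitely many sites on $J$, pass to a subinterval $J'$ in which each of them meets each $D_{p,b}$ densely or not at all. By Lemma~\ref{lem:coding}(1) for $W_0$, each of these sites $X$ has a position $p$ with $X\cap J'\subseteq D_p$, and it has the tile of $p$. For sites $X,Y$ with positions $p,q$, the lemma gives $X\to_\delta Y$ on $J'$ iff $q=p+\delta$. This proves (A1)--(A4), with the sets $D_p$ as witnesses.
\end{proof}

\section{Conclusion}

Under CH, the $\Sigma_n$ truth problem of the real order is decidable exactly for $n\le3$. Since CH is consistent relative to ZFC, four is the least level whose undecidability ZFC proves, provided that ZFC is consistent. Table~\ref{tab} compares the results with the earlier ones.

\begin{table}[h]
\centering
\caption{Existing and \textbf{new} results for MSO over $(\R,<)$ with arbitrary sets.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Fragment & ZFC & ZFC + CH\\\hline
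$\Sigma_1$, $\Pi_1$ & decidable~\cite{BG} & decidable~\cite{BG}\\
$\Sigma_2$, $\Pi_2$, depth $2$ & \textbf{decidable} & \textbf{decidable}\\
$\Sigma_3$, $\Pi_3$ & ? & \textbf{decidable}\\
$\Sigma_4$, $\Pi_4$ & \textbf{undecidable} & \textbf{undecidable}\\
full MSO & undecidable~\cite{GS} & undecidable~\cite{Shelah}\\\hline
\end{tabular}
\end{table}

We do not know whether CH can be removed from Theorem~\ref{thm:three}, or whether some $\Sigma_3$ sentence is independent of ZFC. The exact complexity of automata inclusion over $\R$ also remains open.

\begin{thebibliography}{99}\small
\bibitem{AJKS} \'E.~Andr\'e, S.~Jacobs, S.~L.~Karra, O.~Sankur. Parameterized verification of timed networks with clock invariants. FSTTCS 2025. arXiv:2408.05190.
\bibitem{BBCR} N.~Bedon, A.~B\`es, O.~Carton, C.~Rispal. Logic and rational languages of words indexed by linear orderings. Theory Comput.\ Syst.\ 46, 2010.
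\bibitem{BFV} B.~Boigelot, P.~Fontaine, B.~Vergain. Non-emptiness test for automata over words indexed by the reals and rationals. CIAA 2024.
\bibitem{BC} V.~Bruy\`ere, O.~Carton. Automata on linear orderings. J.~Comput.\ Syst.\ Sci.\ 73, 2007.
\bibitem{Buchi} J.~R.~B\"uchi. On a decision method in restricted second order arithmetic. Logic, Methodology and Philosophy of Science, 1962.
\bibitem{BG} J.~P.~Burgess, Y.~Gurevich. The decision problem for linear temporal logic. Notre Dame J.~Formal Logic 26, 1985.
\bibitem{GK} Y.~Gurevich, I.~Koryakov. Remarks on Berger's paper on the domino problem. Siberian Math.~J.\ 13, 1972.
\bibitem{GS} Y.~Gurevich, S.~Shelah. Monadic theory of order and topology in ZFC. Ann.\ Math.\ Logic 23, 1982.
\bibitem{Kechris} A.~S.~Kechris. Classical Descriptive Set Theory. Springer, 1995.
\bibitem{LL} H.~L\"auchli, J.~Leonard. On the elementary theory of linear order. Fund.\ Math.\ 59, 1966.
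\bibitem{Manthe} S.~Manthe. The Borel monadic theory of order is decidable. arXiv:2410.00887, 2024.
\bibitem{ORW} J.~Ouaknine, A.~Rabinovich, J.~Worrell. Time-bounded verification. CONCUR 2009.
\bibitem{Rabin} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. Trans.\ AMS 141, 1969.
\bibitem{Shelah} S.~Shelah. The monadic theory of order. Ann.\ of Math.\ 102, 1975.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
Let $O$ be the open set of points that have a neighbourhood whose subintervals are all good. By compactness and (a), every interval with compact closure inside $O$ is good. By (b), every interval inside $O$ is good. So it suffices to show that the complement $K$ of $O$ is empty.

By (a), $K$ has no isolated points. If it is nonempty, it is uncountable, and it contains points $s<t$ that are limits of $K$ from both sides. The components of $O$ inside $(s,t)$ have disjoint compact closures inside $(s,t)$. Together with the remaining points, these closures form a division. Let $U$ be given by (c).

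Take $p<q$ in $\bigcup U$. If they lie in one cell, then $(p,q)\subseteq O$. Otherwise $(p,q)$ is the union of the cells strictly between theirs, possibly extended on each side by a point and an interval inside $O$. In both cases $(p,q)$ is good. Hence $\bigcup U\subseteq O$. This is impossible, since every cell meets $K$.
\end{proof}

\subsection{Proofs of Section~\ref{ss:defs}}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Fix a pair $e$ of the pattern and an interval $J$. Choose disjoint subintervals $J_k$, $k\in\mathbb Z$, increasing, coinitial and cofinal in $J$. Inside $J_k$ take a division with the given pattern, and two cells $c_k<c_k'$ of kind $e$. Keep the cells strictly between $c_k$ and $c_k'$. Add the cells $[\min c_k',\max c_{k+1}]$, which have kind $e$. The resulting division of $J$ has the given pattern. A marking is preserved, since only countably many pieces are used.
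\end{proof}

We need two auxiliary lemmas. A \emph{shape} on a line is a dense subset $Z$, or a pair $(Z,Z')$ of dense subsets. A cell has shape $Z$ if it is a point of $Z$. It has shape $(Z,Z')$ if it is a long cell $[s,t]$ with $s\in Z$ and $t\in Z'$.

\begin{lemma}\label{lem:select}
Let $M$ be a meagre subset of a line. Let finitely many shapes be given, at least one of them a pair. Then the line has a division that consists of countably many \emph{selected} cells and of points outside $M$. Each selected cell has one of the shapes, and the selected cells of each shape are dense in the division.
\end{lemma}

\begin{proof}
Cover $M$ by nowhere dense sets $M_0,M_1,\dots$ whose union is dense. Fix a pair $(Z,Z')$ among the shapes. Before each step $n$, the points not yet covered by selected cells form an open set.

In each component $O$ of this set, choose disjoint intervals $I_k$, $k\in\mathbb Z$, that miss $M_n$ and are increasing, coinitial and cofinal in $O$. In $I_k$ choose, disjoint and from left to right, a point $t_k\in Z'$, one cell of each shape, and a point $s_k\in Z$. Select these cells and all $[s_k,t_{k+1}]$. They cover $M_n\cap O$. The rest of $O$ is open, and each new cell has a component of the rest adjacent to it on both sides. At the end, make every uncovered point a cell.

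Since $\bigcup_nM_n$ is dense, there is a selected cell between any two cells, and hence there are two. Once both have been selected, a whole uncovered component lies between them. The next step puts a cell of every shape there.
\end{proof}

\begin{lemma}\label{lem:nest}
Let $\Delta$ and $\Delta'$ be divisions of intervals of a coloured line, with patterns $F$ and $F'$. Suppose that their common point cells are dense in an interval $U$ of $\Delta'$. Then every point cell of $U$ is a point cell of $\Delta$. Moreover, every colour in $F'$ is in $F$, and every pair in $F'$ is in $\fst(F)\times\lst(F)$.
\end{lemma}

\begin{proof}
Let $c\in U$. Point cells of $\Delta$ converge to $\min c$ from the left and to $\max c$ from the right. So $\min c$ is the least point of a cell of $\Delta$, and $\max c$ is the greatest point of a cell of $\Delta$. All claims follow, since every kind in $F'$ appears in $U$.
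\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $\Delta$ have the marked pattern $(N,F)$. Apply Lemma~\ref{lem:select} to the line $\Delta$, with $M$ the countable set of cells whose kind is not in $N$. For a colour $G\in F'$, use as a shape the cells of kind $G$. For a pair $(G,G')\in F'$, use the cells that begin with $G$, paired with the cells that end with $G'$. All these sets are dense. The unselected cells have kinds in $N\subseteq F'$, so the flattened division has the marked pattern $(N,F')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spectra}]
In a slot, a division with pattern $F$ has the marked pattern $(\Lt(F),F)$. So $\Lt(F)\ne\emptyset$, and the spectrum is admissible by Lemma~\ref{lem:thin}.

Conversely, let $\F$ be admissible. For each rational interval and each proper $F\in\F$, choose a Cantor set $C$ in that interval. These countably many sets can be chosen pairwise disjoint, as finite unions of them are nowhere dense. Let $\Delta_C$ be the division of $(\min C,\max C)$ whose long cells are the closures of the gaps of $C$. We colour as follows.
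\begin{itemize}
\item Distribute the pairs of $F$ densely over the long cells of $\Delta_C$, and colour their ends accordingly.
\item Give each colour in $F$ to a countable dense set of point cells of $\Delta_C$.
\item Colour the other point cells of $\Delta_C$ by a Bernstein map to $\Lt(F)$.
\item After treating all $C$, colour the remaining reals by a Bernstein map to $\Lt(\G)$.
\end{itemize}
There are countably many non-letter points, and every proper member of $\F$ occurs in every interval. The pattern $\G\cup\G^2$ is derived from $\G$, so it is in $\F$. Hence every colour is dense.

It remains to show $F'\in\F$ whenever a division $\Delta'$ has a proper pattern $F'$. Note that the point cells of a division form a Borel set of reals.

Suppose that the point cells shared with some $\Delta_C$, of pattern $F$, are dense in an interval $U$ of $\Delta'$. By Lemma~\ref{lem:nest}, all but countably many point cells of $U$ were coloured by the Bernstein map to $\Lt(F)$. These points include a Cantor set, so $\Lt(F)\subseteq F'$. By Lemma~\ref{lem:nest} again, $F'$ is $\Lt(F)$-derived from $F$.

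Otherwise, Baire's theorem on $\Delta'$ shows that uncountably many point cells of $\Delta'$ lie outside all the sets $C$. They form a Borel set, so they include a Cantor set. Hence $\Lt(\G)\subseteq F'$, and $F'$ is $\Lt(\G)$-derived from $\G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
If we merge non-letter colours of a slot, we get a slot whose spectrum is the image of the original one. Indeed, a division that has a pattern after the merge has, on some subinterval, a pattern before it. This gives (S3) for $(\tau,\tau')$ and for the first component of $\tau^+$. The conditions (S1) and (S2), and the coarse case, are immediate for these. It remains to compute the splits.

The splits of $uav$ are $(\tau(u),a,\tau(v))$, the triples $(y,b,z\cdot a\cdot\tau(v))$ for splits $(y,b,z)$ of $u$, and the symmetric triples for $v$.

For $u_0au_1a\cdots$ with equal values $\tau^+(u_i)$, put $x=\tau(u_0)$ and $r=(xa)^\omega$. Let $l$ range over the computable finite set $\{x,\ x\cdot a\cdot x,\dots\}$, and $(y,b,z)$ over the splits of $u_0$. The splits are $(l,a,r)$, $(y,b,z\cdot a\cdot r)$ and $(l\cdot a\cdot y,b,z\cdot a\cdot r)$. The case $-\omega$ is symmetric.

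For (S3), let $x=\tau(w)$. The parts of $w$ to the left and to the right of any cell also have value $x$, since they have the same spectrum, or in the coarse case the same dense colours. So a letter colour $a$ contributes the split $(x,a,x)$. A colour $(a,\tau^+(u),b)$ contributes $(x,a,\tau(u)\cdot b\cdot x)$ and $(x\cdot a\cdot\tau(u),b,x)$, as well as $(x\cdot a\cdot y,d,z\cdot b\cdot x)$ for each split $(y,d,z)$ of $u$.
\end{proof}

\subsection{Proofs of Section~\ref{ss:algo}}

\begin{proof}[Proof of Lemma~\ref{lem:slot}]
(1) We use induction on the order in which the rules add values, for all $J$ at once.

For $x\cdot c\cdot y$ with $c\in\den G$, pick a cell of colour $G$ in $J$ and refine it to type $c$. By induction, refine its two sides to the values $x$ and $y$. For the two powers, use a cofinal or coinitial sequence of such cells.

For Rule~2, take a division $\Delta$ of $J$ with pattern $F$. If $F$ is proper it exists by Lemma~\ref{lem:spread}, and otherwise we divide $J$ into points. Distribute the types in $D_e$ densely over the cells of kind $e$. Each flattened cell can be refined to its assigned type. For a point cell of $\Delta$ this is the hypothesis. For a long cell assigned $c\cdot x\cdot c'$, use the hypothesis at its ends and induction on its interior. Since $\tau$ is coarse, the resulting refinement has the value $\sh(\bigcup_eD_e)$.

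(2) Put $p=\Sat(\F)$, and fix a refinement $w'$ of $w|J$. Call an interval $J'\subseteq J$ good if $\tau(w'|J')\in p$. Conditions (a) and (b) of Lemma~\ref{lem:ind} follow from Rule~1 and (R).

For (c), label each cell of $\Delta$ by its kind $e$ and by the $\tau$-type of its flattening in $w'$. This type is in $\den e_p$, because the interiors of long cells are good. Choose $U$ on which the labelling is uniform. The kinds in $U$ form a pattern $F\in\F$. Let $D_e$ be the set of types that appear there with kind $e$. For every interval $V\subseteq U$, the value of $w'$ on $\bigcup V$ is $\sh(\bigcup_eD_e)$, which is in $p$ by Rule~2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
(S1) is immediate, and (S3) follows from Lemma~\ref{lem:slot}.

Suppose that $P(u_i)\subseteq p$ for all $i$, and take a refinement of $u_0au_1a\cdots$. Each of its finite stretches has a value in $\bar p$. By Ramsey's theorem, infinitely many separators carry the same letter $a'$ and have the same value $y$ between any two of them. So the refinement has a value $x\cdot a'\cdot(ya')^\omega\in(pa)^\omega$.

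If $P(u_i)=p$ for all $i$, then for every $i$ and $x\in\bar p$, some stretch $u_ia\cdots au_j$ has a refinement of value $x$. Concatenating such stretches gives the converse inclusion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Every element added to $R$ is the value of a word. For step~1 this follows from (S1) and (S2). For step~2, take a slot with spectrum $\F$ by Lemma~\ref{lem:spectra}. Replace each point of colour $(a,x,b)$ by $aub$, where $u$ has value $x$. The resulting word has the value $\slot(\F)$ by (S3).

Conversely, fix a word, and call an interval good if its value is in $R$. Conditions (a) and (b) of Lemma~\ref{lem:ind} follow from step~1 and (R). In (c), the types of the cells lie in $\Gamma\cup(\Gamma\times R\times\Gamma)$ and form a slot on some interval $U$. Its spectrum $\F$ is admissible by Lemma~\ref{lem:spectra}. Every interval $V\subseteq U$ therefore gives the value $\slot(\F)\in R$.
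\end{proof}

\subsection{Proofs of Section~\ref{sec:three}}\label{app:three}

For $Q$, condition (S1) follows from (S1) for $P$ and monotonicity. Condition (S2) is proved as in Lemma~\ref{lem:P}, with one change. In the converse inclusion, the stretches are refined to $P$-values \emph{contained in} the prescribed ones. This suffices by the second assertion of that lemma.

We order $P$-types by $a\le a$, and by $(a,p,b)\le(a,q,b)$ if $p\subseteq q$. Then $d\le d'$ implies $\den d\subseteq\den{d'}$. Also, the intervals of a line have only $\cont$ divisions in total, since a division is determined by its interval and its countably many long cells.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We show that for every $p\in\Sat^*(\E)$ and every interval $J$ of the division, $w|J$ has a refinement $w'$ with $P(w')\subseteq p$. We use induction on the rules. Upward closure is trivial. Since the colouring is lower, a cell of colour $G$ can be refined to a type $\le d$ for any $d\in\den G$. So Rule~1 is handled as in Lemma~\ref{lem:slot}(1), using monotonicity and Lemma~\ref{lem:P}.

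For Rule~2*, take a division $\Delta$ of $J$ with the marked pattern $(N,F)$, by Lemma~\ref{lem:spread} or by dividing $J$ into points. Label each cell of kind $e$ by some $\langle e,d\rangle$ with $d\in D_e$, so that:
\begin{enumerate}
\item[(i)] every label is dense in $\Delta$;
\item[(ii)] if $\Delta'$ divides an interval of $\Delta$, $a$ is a letter, and uncountably many point cells of $\Delta'$ are $\Delta$-cells of kind $a$, then all labels $\langle a,d\rangle$ appear among them.
\end{enumerate}
To do so, first secure (i) with countably many cells. By CH, the requirements in (ii) can be listed in order type $\omega_1$. When one is reached, only countably many cells are labelled, so it can be met with finitely many fresh cells. Label the rest arbitrarily.

Refine each flattened cell labelled $\langle e,d\rangle$ to a type $\le d$, using induction for the interiors of the long cells of $\Delta$. Call the result $w'$. By Lemma~\ref{lem:slot}(2), it suffices to show that every pattern $H$ of the labelling is in $\HH(N,F,D)$.

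If $H$ is improper, then $H=\hat F$ by (i). Otherwise let $\Delta'$ have pattern $H$. Let $N'$ be the set of letters that are the kind of uncountably many cells in the flattening of $\Delta'$. Then $N'\subseteq N$. The flattening has the marked pattern $(N',\flt(H))$, which is therefore in $\E$. By (ii), $H$ contains all $\langle a,d\rangle$ with $a\in N'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saturated}]
\emph{Commitments.} We colour $\R$ in $\omega_1$ stages. Each uncoloured point has a nonempty set of \emph{permitted} letters, and it will receive one of them. This set can only decrease. At limit stages it takes its eventual value.

A \emph{commitment} $\gamma$ consists of a division $\Delta_\gamma$ of an interval, a member $(N_\gamma,F_\gamma)$ of $\E$, and a set $S_\gamma$ of point cells that contains all but countably many cells of $\Delta_\gamma$. When $\gamma$ is made, the points of $S_\gamma$ are uncoloured, and their permitted sets become $N_\gamma$. Permitted sets change in no other way. In the final colouring, $\Delta_\gamma$ will have pattern $F_\gamma$.

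Initially, give each colour of $\G$ to a countable dense set. The \emph{initial} commitment consists of the division of $\R$ into points, the member $(\Lt(\G),\G)$, and all uncoloured points.

\emph{Stages.} A \emph{task} consists of a division $\Delta$ of an interval, a member $(N',F')$ of $\E$, and finitely many shapes on the line $\Delta$. The shapes are made of countable sets, and at least one is a pair. By CH we can list the reals in order type $\omega_1$, and list the tasks in order type $\omega_1$ so that each appears cofinally often. At stage $\alpha$, with the $\alpha$-th task, do the following.
\begin{enumerate}
\item If the $\alpha$-th real is uncoloured, give it a permitted letter.
\item For each letter $a$ in turn, colour with $a$ one uncoloured point cell of $\Delta$ that permits $a$, if there is one.
\item Check two conditions.
\begin{itemize}
\item The ends of all $\Delta$-cells used in the shapes are coloured. All cells of any one shape have the same kind after flattening, and these kinds form exactly $F'$.
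\item Outside a meagre set $M\subseteq\Delta$, every cell is an uncoloured point that permits all of $N'$.
\end{itemize}
If both hold, apply Lemma~\ref{lem:select} to $\Delta$, $M$ and the shapes. Make the commitment that consists of the flattened division, $(N',F')$ and the unselected points.
\end{enumerate}
In step~3 the permitted sets do not increase. The final pattern of the new division is $F'$, because $N'\subseteq F'$. Before any stage there are only countably many coloured points and commitments. Let $g_\E$ be the final colouring. It is uniform, and non-letters were used only initially.

\emph{Choice of $N$ and $U$.} Let $\Delta$ have pattern $F$. Call a commitment $\gamma$ \emph{visible} if the point cells of $\Delta$ that lie in $S_\gamma$ are dense in some interval of $\Delta$. The initial commitment is visible. Choose a visible $\gamma$ with $N=N_\gamma$ minimal for inclusion, and let $U$ be such an interval. By Lemma~\ref{lem:nest}, all but countably many cells of $U$ are points of $S_\gamma$.

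At any time after $\gamma$ is made, an uncoloured point of $S_\gamma$ either permits all of $N$, or lies in some $S_{\gamma'}$ with $N_{\gamma'}\subsetneq N$. Such a $\gamma'$ is not visible, and only countably many have been made. Hence:
\begin{quote}
$(*)$ At every later time, all cells of $U$ outside a meagre set are uncoloured points that permit all of $N$.
\end{quote}

Step~2, applied late to a task with division $U$, now shows $N\subseteq F$. If $F$ is proper, it is $N$-derived from $F_\gamma$ by Lemma~\ref{lem:nest}, so $(N,F)\in\E$. If $F$ is improper, then $F=\G$ and $S_\gamma$ is dense in a real interval. This forces $\gamma$ to be initial, since long cells are dense in the division of any other commitment. Again $(N,F)\in\E$.

\emph{The patterns occur.} Fix a labelling as in the statement, and an interval $V\subseteq U$. The pattern $\hat F$ occurs in $V$ because all labels are dense. Let $H\in\HH(N,F,D)$ be proper, with witness $N'\subseteq N$. For each label choose a countable dense set of cells of $V$ that carry it. The elements of $H$ then define shapes on $V$. Together with $(N',\flt(H))$, these form a task.

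At a sufficiently late occurrence of this task, the first condition of step~3 holds, and the second holds by $(*)$. In the resulting division of $V$, the selected cells realize exactly the kinds in $H$, each densely. Each unselected point receives a letter in $N'$, so its label is in $H$. Thus $H$ occurs in $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $A=\Sat^*(\E)$, and fix a refinement $w'$ of $w$. Call an interval $J$ of the division good if $P(w'|J)\in A$. Since the colouring is upper, a cell of colour $G$ has its $P$-type in $\den G$. So conditions (a) and (b) of Lemma~\ref{lem:ind} follow from Rule~1 and (R).

For (c), label each cell of $\Delta$ by $\langle e,d\rangle$, where $e$ is its kind and $d\in\den e_A$ is the $P$-type of its flattening in $w'$. Restrict $\Delta$ to an interval on which this labelling is uniform. This determines $F$ and $D$. Let $N$ and $U$ be given by Lemma~\ref{lem:saturated}.

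For every interval $V\subseteq U$, Lemma~\ref{lem:slot}(1) shows that the $P$-value of $w'$ on $\bigcup V$ contains $\Sat(\HH(N,F,D))$. This value is in $A$, by Rule~2* and upward closure. So all intervals are good, and $P(w')\in A$. Since $A$ is upward closed, $Q(w)\subseteq A$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:four}}\label{app:four}

\begin{proof}[Proof of Lemma~\ref{lem:coding}]
Fix enumerations of $D=\bigcup_iD_i$ and of the finite binary strings. For $z\in2^\omega$, let $O_z$ be the union of the compact intervals $[4^{-k},2\cdot4^{-k}]$ such that the $k$-th string is a prefix of $z$. A set is \emph{$z$-spaced} if all distances between distinct points of it lie in $O_z$. For $z\neq z'$, the set $O_z\cap O_{z'}$ is bounded away from $0$. So a bounded set that is both $z$-spaced and $z'$-spaced is finite.

Call $(J,X,Y)$ a \emph{request} if it satisfies the hypothesis of item~1. Call a Cantor set $K$ \emph{forbidden} if $D_i\cap K$ and $D_j\cap K$ are dense in $K$ for some $i\ne j$ with $\{i,j\}\notin E$.

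\smallskip
\emph{Claim 1. Let $(J,X,Y)$ be a request, $z\in2^\omega$, and $S\subseteq\R\setminus D$ with $|S|<\cont$. There is a $z$-spaced Cantor set $C\subseteq J\setminus S$ in which $X$ and $Y$ are dense, with $C\cap D\subseteq X\cup Y$.}

For $s\in\omega^{<\omega}$ we choose a compact interval $I_s\subseteq J$ and a point $d_s$ in its interior. The point is in $X$ if $|s|$ is even, and in $Y$ otherwise. Given $d_s$, choose $I_{s0},I_{s1},\ldots\subseteq I_s$ converging to $d_s$ from the right. They have length below $2^{-|s|}$ and miss the $|s|$-th element of $D$. We also require that all distances from $I_{sk}$ to $\{d_s\}\cup\bigcup_{l>k}I_{sl}$ lie in $O_z$. To achieve this, place $I_{sk}-d_s$ in the interior of a component of $O_z$, and take the later intervals close enough to $d_s$.

Each $f\in\omega^\omega$ determines a point $x_f\in\bigcap_mI_{f|m}$. These points are distinct and lie outside $D$. Take pairwise disjoint infinite sets $B_u\subseteq\omega$, indexed by the finite binary strings $u$. For $r\in2^\omega$, let $C_r$ consist of the points $d_s$ and $x_f$ whose index has its $m$-th entry in $B_{r|m}$, for every position $m$.

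Each $C_r$ is a $z$-spaced Cantor set in which $X$ and $Y$ are dense. It is closed because a sequence in it has a subsequence that either follows one branch or converges to some $d_s$. The sets $C_r\setminus D$ are pairwise disjoint, so some $C_r$ misses $S$.

\smallskip
\emph{Claim 2. Let $\mathcal C$ be a family of fewer than $\cont$ sets given by Claim~1, with distinct indices $z$. Then no forbidden $K$ is contained in $D\cup\bigcup\mathcal C$.}

Suppose that $K$ is. Let $Z$ be the set of all $z$ such that $K$ contains a $z$-spaced Cantor set. It is analytic, being a projection of a Borel subset of the product of $2^\omega$ with the space of compact sets. A Cantor set that witnesses $z\in Z$ has $\cont$ points, so it meets some $C\in\mathcal C$ in an infinite set. Then $z$ is the index of $C$. Hence $|Z|<\cont$, and so $Z$ is countable.

Every $C\in\mathcal C$ is nowhere dense in $K$. Indeed, it is closed and misses one of the two sets $D_i,D_j$ that make $K$ forbidden. Remove from $K$ the set $D$ and the members of $\mathcal C$ with index in $Z$. By Baire's theorem, $\cont$ points remain. Every other member of $\mathcal C$ meets $K$ in a closed set without a Cantor subset, that is, in a countable set. These members cannot cover the remaining points, a contradiction.

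\smallskip
There are at most $\cont$ requests and at most $\cont$ forbidden sets. List each of these families in order type at most $\cont$, and fix distinct $z_\alpha\in2^\omega$ for $\alpha<\cont$. At stage $\alpha$, use Claim~1 with $z_\alpha$ to choose a set $C_\alpha$ for the $\alpha$-th request, if there is one, avoiding all points chosen so far. Then use Claim~2 to choose a point of the $\alpha$-th forbidden set, if there is one, outside $D\cup\bigcup_{\beta\le\alpha}C_\beta$.

Let $W$ be the set of chosen points. It misses every $C_\alpha$, which gives item~1. It meets every forbidden set, which gives item~2.
\end{proof}

\end{document}
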